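# Optimal Temporal Rendezvous and Exploration via Circular Quotients of Weisfeiler–Leman Colorings

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Temporal Rendezvous Problem (TRP), two agents must meet in a temporal graph without communication and without common vertex labels. We prove that in every connected temporal graph on $n$ vertices they can meet within $O(n\log n)$ time steps, using deterministic polynomial-time programs. This matches the lower bound of Dogeas, Erlebach, Kammer, Meintrup, and Moses Jr. [ICALP'24] and settles the worst-case complexity of TRP. With randomization, the optimal expected meeting time is $\Theta(n)$, even for identical programs.

For the Temporal Exploration Problem (TEXP), we obtain $O(qn\log n)$ time steps, where $q$ is the number of vertex classes of the $2$-dimensional Weisfeiler–Leman ($2$-WL) coloring. This is optimal for every constant $q$.

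The previous bounds, due to Kammer, Kiefer, and Meintrup, were $O(n\log^3 n)$ and $O(qn\log^3 n)$. The optimal bounds rest on two new results. The first is a structure theorem: unless reachability inside a $2$-WL class grows superlinearly, the class has a large cyclic or dihedral quotient. The second shows that a walk in a cyclic group can visit a constant fraction of the elements in linear time, even if the generators change arbitrarily in every step.

## 1 Introduction

A *temporal graph* $\mathcal G=(G_1,\dots,G_L)$ consists of $L$ graphs, its *snapshots*, on one set $V$ of $n$ vertices. It is *connected* if all snapshots are connected. In time step $t$, an agent following a *temporal walk* may wait or cross one edge of $G_t$. The *Temporal Exploration Problem* (TEXP) of Michail and Spirakis [14] asks for a short temporal walk through all vertices.

For connected temporal graphs, the worst case of TEXP is $\Theta(n^2)$ time steps [11]. Better bounds are known for restricted classes, but they are rarely tight. For snapshots of maximum degree $\Delta$, Bastide et al. [2] give the upper bound $O(n^{3/2}\sqrt{\Delta\log n})$, and Carnevale [5] gives the lower bound $\Omega(\Delta n(1+\log(n/\Delta)))$.

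Dogeas, Erlebach, Kammer, Meintrup, and Moses Jr. [9] introduced the *Temporal Rendezvous Problem* (TRP). Two agents with possibly different programs each receive a copy of $\mathcal G$. An adversary who knows the programs chooses the two start vertices and labels the vertices of the two copies separately. The agents cannot communicate, and they succeed once they occupy the same vertex at the same time. For connected temporal graphs, the authors of [9] proved an upper bound of $O(n^{1+\varepsilon})$ and a lower bound of $\Omega(n\log n)$ time steps. They also showed that $r$ automorphism orbits allow exploration in $O(rn^{1+\varepsilon})$ time steps.

Kammer, Kiefer, and Meintrup [12] replaced orbits by the classes of the $2$-dimensional Weisfeiler–Leman algorithm ($2$-WL) [15]. Initially, this algorithm colors each pair $(u,v)\in V^2$ by whether $u=v$ and by the set of time steps in which $\{u,v\}$ is an edge. Each round then refines the color of $(u,v)$ by the multiset of color pairs of $(u,w)$ and $(w,v)$, taken over all $w\in V$. In the stable coloring, the colors of the pairs $(v,v)$ partition $V$ into *fibers*. Their number $q$ is at most $r$, and they can be computed in polynomial time. The bounds of [12] are $O(qn\log^3n)$ for TEXP and $O(n\log^3 n)$ for TRP, both with polynomial-time algorithms.

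### 1.1 Our Contribution

We close the remaining gap for TRP. Throughout, $\mathcal G$ is connected, $n\ge2$, and the lifetime $L$ is large enough for the walks we construct.

**Theorem 1.1.** *In TRP, the agents can always meet within $O(n\log n)$ time steps, using deterministic polynomial-time programs. This bound is optimal, even for deterministic programs of unbounded running time.*

We also close the gap for TEXP with a constant number of fibers, which includes all vertex-transitive temporal graphs.

**Theorem 1.2.** *If $\mathcal G$ has $q$ fibers, then an exploration spanning $O(qn\log n)$ time steps, from any start vertex, can be computed deterministically in polynomial time. This bound is optimal for every constant $q$.*

The lower bounds in both theorems are from [9, 12]. The upper bounds follow from our main technical result, which has no logarithmic factor.

**Theorem 1.3.** *There is an absolute constant $c>0$ with the following property. Let $S$ be one of the $q$ fibers of $\mathcal G$, and fix any start vertex and start time.*

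1. *One can sample in polynomial time a temporal walk that spans $O(n+q|S|)$ time steps and visits each vertex of $S$ with probability at least $c$.*
2. *For every $D\subseteq S$, one can compute deterministically in polynomial time a temporal walk that spans $O(n+q|S|)$ time steps and visits at least $c|D|$ vertices of $D$.*

In particular, when $q$ is constant, $\Omega(n)$ distinct vertices can be visited in $O(n)$ time steps. Theorem 1.3 also shows that the factor $\log n$ in Theorem 1.1 is exactly the cost of determinism.

**Theorem 1.4.** *If the agents have private random bits, then they can meet within $O(n)$ expected time steps, even when both run the same program. This bound is optimal.*

Section 2 explains the approach and derives the rendezvous bounds from Theorem 1.3. Section 3 contains preliminaries. Section 4 proves the structure theorem, and Section 5 treats cyclic groups. Section 6 proves Theorems 1.3 and 1.2, and Section 7 records the lower bounds.

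## 2 Detailed Technical Overview

### 2.1 From Logarithmic to Constant Overhead

Our starting point is the recursion of [12]. It joins two random walks, each with $x$ counted visits, by a *gap* in which the agent moves to a uniformly random reachable vertex. All transitions are doubly stochastic, so every counted visit is uniformly distributed. It then suffices to bound the *collisions*, that is, the pairs of counted visits to the same vertex.

Suppose that a gap of about $x/w$ steps reaches $xw$ vertices. Then this level of the recursion adds $O(1/w)$ steps and $O(1/w)$ expected collisions per visit. If the numbers $1/w$ have a bounded sum over all levels, the total overhead is constant. Connectivity alone, however, guarantees only one new vertex per step, and on a cycle there are only two. This is the source of the factor $\log^2 n$ in [12].

A cycle can of course be explored by walking around it. We show that cycles are essentially the only obstruction, and that a similar remedy applies when the snapshots change.

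### 2.2 Partial Exploration in Linear Time

Suppose that some large set of vertices in a fiber has a small boundary in some step. Theorem 4.1 then maps the fiber to a circle, exactly and compatibly with *all* $2$-WL colors. This gives a cyclic or dihedral quotient that is valid at every time step.

For vertex-transitive graphs, small separations are known to force a ring-like structure, by DeVos and Mohar [8]. A fiber may have no automorphisms, so we need a different argument. We first find a long isometric cycle, adapting the averaging argument of Coulhon and Saloff-Coste [7] and the elementary volume argument of Benjamini, Finucane, and Tessera [4]. A new spectral step then turns this approximate geometry into an exact quotient.

Let $m$ be the order of the largest quotient obtained in this way. Above the scale $m$, boundaries are large and the recursion has constant overhead. Below it, we must visit $\Omega(m)$ elements of $\mathbb Z_m$ in $O(m)$ steps, with generators that change over time. For this we apply the structure theorem again. In each time interval, either some character of $\mathbb Z_m$ is small on half of the steps, and the agent can move monotonically around the corresponding circle, or a few selected steps already spread the agent widely.

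### 2.3 Temporal Rendezvous

We use the wait-and-search strategy of [9, 12]. Colors can be named canonically, so both agents can select the same smallest fiber $S$. It satisfies $q|S|\le n$.

*Proof of the upper bound in Theorem 1.1.* The first agent moves to $S$ within $n$ steps (Lemma 3.1) and stays there. The second agent waits for $n$ steps. It then applies Theorem 1.3(2) repeatedly, with $D$ the set of vertices of $S$ that its search has not yet visited. Each phase takes $O(n)$ steps, and $D$ is empty after $O(\log n)$ phases. ∎

*Proof of the upper bound in Theorem 1.4.* Time is divided into rounds of $O(n)$ steps. In each round, each agent tosses a coin. On heads, it moves to $S$ and stays there. On tails, it waits for $n$ steps and then follows the random walk of Theorem 1.3(1). Whatever happened before, the agents meet in this round with probability at least $c/2$. ∎

## 3 Preliminaries

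Let $R_{t,t'}(X)$ be the set of vertices reachable from $X$ using the time steps $t+1,\dots,t'$. For $\theta\in\mathbb R/\mathbb Z$, let $\|\theta\|$ be its distance from $0$. Euclidean length is written $|\cdot|$.

**Lemma 3.1** ([11])**.** *If $\emptyset\ne R_{t,t'}(X)\ne V$, then $R_{t,t'}(X)\subsetneq R_{t,t'+1}(X)$. In particular, every vertex can reach every other vertex within $n-1$ steps.*

A *scheme* on a set $S$ of size $N$ is a partition of $S\times S$ into *colors* with three properties. The diagonal is a color, the transpose of a color is a color, and the real span $\mathcal A$ of the adjacency matrices of the colors is closed under multiplication. Thus a matrix lies in $\mathcal A$ exactly if it is constant on each color.

Every $M\in\mathcal A$ has constant diagonal. Multiplying by the all-ones matrix $J\in\mathcal A$ shows that $M$ also has constant row sums and constant column sums.

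A *relation* is a union of colors. Every relation is *regular*, meaning that all in-degrees and out-degrees are equal. We write $n_s$ for the degree of a color $s$. A composition of relations is a relation. Moving to a uniformly random out-neighbor in a nonempty regular digraph is a doubly stochastic transition.

We write $A(Y)$ for the set of out-neighbors of $Y$ in a relation $A$. We call $A$ *connected* if $A(Y)\not\subseteq Y$ whenever $\emptyset\ne Y\subsetneq S$. The underlying undirected graph of $A$ is then connected, and its distance matrix lies in $\mathcal A$. Hence all balls of radius $a$ have the same size $b(a)$, and every vertex has some vertex at distance equal to the diameter.

The stable $2$-WL coloring is a coherent configuration; see [6]. We use three standard consequences.

- The colors inside $S\times S$ form a scheme for each fiber $S$.
- Each snapshot is biregular between any two fibers.
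- The set $\{(u,v):v\in R_{t,t'}(u)\}$ is a union of colors.

The next lemma is a variant of the reachability lemmas in [9, 12].

**Lemma 3.2.** *For every fiber $S$ and time $t$, the relation $\{(u,v)\in S^2:v\in R_{t,t+2q}(u)\}$ is reflexive and connected.*

*Proof.* Reflexivity follows by waiting. Let $\emptyset\ne X\subsetneq S$ and $\alpha=|X|/|S|<1$. The *density* of a fiber $P$ at time $t'$ is $|R_{t,t'}(X)\cap P|/|P|$, which never decreases.

If the next snapshot has an edge between $P$ and $P'$, then by biregularity the new density of $P'$ is at least the old density of $P$. As snapshots are connected, any density attained by one fiber is attained by all fibers $q-1$ steps later.

Thus all densities are at least $\alpha$ after $q-1$ steps. By Lemma 3.1, one step later some density exceeds $\alpha$. After another $q-1$ steps, the density of $S$ exceeds $\alpha$. ∎

## 4 The Connection Between Small Boundaries and Circular Quotients

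Fix a scheme on a set $S$ of size $N\ge2$. A *circular representation* is a family $(x_v)_{v\in S}$ of unit vectors in $\mathbb R^2$ whose sum is $0$ and whose Gram matrix lies in $\mathcal A$.

Let $A$ be a connected relation with distance matrix $\Lambda$. Suppose that the least eigenvalue of $\Lambda$ has multiplicity $e\le2$. The orthogonal projection $E$ onto its eigenspace is a polynomial in $\Lambda$. So $E\in\mathcal A$, and its diagonal entries equal $e/N$. The least eigenvalue is negative, while the all-ones vector has a positive eigenvalue, so $E$ annihilates that vector.

Therefore $(N/e)E$ is the Gram matrix of a circular representation, whose coordinate functions lie in the eigenspace. We call it the *spectral representation* of $A$.

**Theorem 4.1.** *There is an absolute constant $C_0$ with the following property. Let $A$ be a connected relation, let $\kappa\ge1$ be real, and let $Y\subseteq S$ satisfy*
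$$C_0\kappa^5\le|Y|\le N/2,\qquad |s(Y)\setminus Y|\le\kappa\quad\text{for every color }s\subseteq A .$$
*Then the spectral representation of $A$ exists, and $|x_u-x_v|\le C_0\kappa/N$ for all $(u,v)\in A$.*

In the next two subsections we assume these hypotheses, with $C_0$ sufficiently large. Distances $d$ and the diameter $\delta$ refer to the underlying undirected graph of $A$. Put $R=\lfloor|Y|/(4\kappa)\rfloor$, so that $R\ge C_0\kappa^4/8$.

### 4.1 Finding a Long Isometric Cycle

**Lemma 4.2.** *We have $b(R)\le11\kappa R$ and $\delta>R$.*

*Proof.* For a color $s$, define
$$\partial(s)=\frac{|s\cap(Y\times(S\setminus Y))|}{n_s}=N\cdot\Pr_{(u,v)\in s}[u\in Y,\ v\notin Y].$$
Regularity gives $\partial(s^{\mathsf T})=\partial(s)\le|s(Y)\setminus Y|$.

Suppose that some triple $(u,v,w)$ has $(u,v)\in s'$, $(v,w)\in s''$ and $(u,w)\in s$. Choose such a triple uniformly at random. The number of triples extending a given pair, in any of the three positions, is an entry of a product of two color matrices. Hence each of the three pairs is uniform on its color. A union bound gives $\partial(s)\le\partial(s')+\partial(s'')$.

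By induction on the distance, every color $s$ whose pairs are at distance at most $R$ has $\partial(s)\le\kappa R\le|Y|/4$. Counting the pairs of $Y\times Y$ by color gives
$$|Y|^2=\sum_s n_s(|Y|-\partial(s))\ge\tfrac34|Y|\,b(R).$$
Thus $b(R)\le4|Y|/3<N$, so $\delta>R$. Also $|Y|\le8\kappa R$, so $b(R)\le11\kappa R$. ∎

A *tripod of size $\rho$* consists of a vertex $p$ and three vertices at distance exactly $\rho$ from $p$ whose pairwise distances are at least $\rho$.

**Lemma 4.3.** *There is an integer $\rho$ with $1\le\rho\le(33\kappa)^4$ such that no tripod has size $\rho$ and $b(2\rho)\le300\kappa\rho$.*

*Proof.* Let $a_i=(3^i-1)/2$ and $\beta_i=b(a_i)/3^i$. Let $k$ be largest with $3^k\le R$. Then $\beta_0=1$, and $\beta_k\le33\kappa$ by Lemma 4.2.

For $i<k$, there is a shortest path of length $2\cdot3^i$. The balls of radius $a_i$ around its ends and its midpoint are disjoint, and they lie in the ball of radius $a_{i+1}$ around the midpoint. Hence $\beta_{i+1}\ge\beta_i$. A tripod of size $3^i$ provides four such balls, and then $\beta_{i+1}\ge\frac43\beta_i$.

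Let $j$ be least such that no tripod has size $3^j$. Then $(4/3)^{\min\{j,k\}}\le33\kappa$. Since $(4/3)^4>3$, we get $3^{\min\{j,k\}}\le(33\kappa)^4$. On the other hand, $3^k>R/3\ge C_0\kappa^4/24$. For large $C_0$ this forces $j+2\le k$.

Take $\rho=3^j$. Then $b(2\rho)\le b(a_{j+2})=9\rho\beta_{j+2}\le300\kappa\rho$. ∎

Fix this $\rho$. The ratio $\rho/R\le8\cdot33^4/C_0$ can be made smaller than any given absolute constant. A cycle is *isometric* if distances along it equal distances in the graph.

**Lemma 4.4.** *There is an isometric cycle of length $\ell\ge\max\{R,\,N/(600\kappa)\}$ such that every vertex is at distance less than $\rho$ from it.*

*Proof.* Take a shortest path $\gamma(-6\rho),\dots,\gamma(6\rho)$. Put $p=\gamma(0)$ and $f(x)=d(\gamma(-6\rho),x)-6\rho$, so that $f(\gamma(i))=i$. We first show that
$$f(x)=0\ \text{ and }\ d(x,p)\le4\rho\quad\Longrightarrow\quad d(x,p)<2\rho. \tag{1}$$

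Suppose that such an $x$ is at distance at least $\rho$ from $\gamma$. Then a shortest path from $p$ to $x$ contains a vertex $x'$ at distance exactly $\rho$ from $\gamma$. A nearest vertex $\gamma(i)$ to $x'$ has $|i|\le5\rho$. Now $x'$, $\gamma(i-\rho)$ and $\gamma(i+\rho)$ form a tripod with center $\gamma(i)$, which is impossible.

So $d(x,\gamma(i))<\rho$ for some $i$. As $f$ is $1$-Lipschitz, $|i|<\rho$. This proves (1).

Let $Z$ be the set of edges $xy$ with $f(x)=0$ and $f(y)=1$. It is an edge cut, so every closed walk uses it an even number of times. Let $Z_0\subseteq Z$ consist of those edges with $d(x,p)<2\rho$. Call a closed walk *odd* if it uses $Z_0$ an odd number of times.

An odd closed walk exists. Choose $v$ with $d(p,v)=\delta$. A shortest path from either end of $\gamma$ to $v$ contains no vertex at distance less than $2\rho$ from $p$, since otherwise its length would exceed $4\rho+(\delta-2\rho)>\delta$. These two paths avoid $Z_0$, whereas $\gamma$ uses $Z_0$ exactly once.

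Let $z_0,\dots,z_{\ell-1}$ be a shortest odd closed walk. It is an isometric cycle, because a shortcut would split it into two shorter closed walks, one of them odd.

If $\ell<3\rho$, then all its vertices are within distance $4\rho$ of $p$. By (1), all its edges in $Z$ then lie in $Z_0$, contradicting oddness. So $\ell\ge3\rho$.

If some vertex is at distance at least $\rho$ from the cycle, then some vertex $x$ is at distance exactly $\rho$. With $z_i$ nearest to $x$, the vertices $x$, $z_{i-\rho}$ and $z_{i+\rho}$ form a tripod with center $z_i$. Hence every vertex is at distance less than $\rho$ from the cycle.

It follows that $\delta\le\ell/2+2\rho$, so $\ell\ge R$. Moreover, $S$ is covered by at most $2\ell/\rho$ balls of radius $2\rho$. Lemma 4.3 now gives $N\le600\kappa\ell$. ∎

### 4.2 From the Cycle to an Exact Representation

*Proof of Theorem 4.1.* Put $\eta=\rho/\ell$, which is as small as we wish. For $v\in S$, choose a nearest cycle vertex $z_i$ and set $\psi(v)=i/\ell\in\mathbb R/\mathbb Z$. Then
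$$\bigl|\,d(u,v)/\ell-\|\psi(u)-\psi(v)\|\,\bigr|\le2\eta. \tag{2}$$

We show that $\psi$ is almost equidistributed. Let $F(\theta,a)$ be the fraction of vertices $v$ with $\|\psi(v)-\theta\|\le a$. Every point of $\mathbb R/\mathbb Z$ is within $\eta$ of the image of a cycle vertex, and all balls of equal radius have equal size. So (2) gives, for all $\theta,\theta'$ and $a\ge0$,
$$F(\theta,a)\le b(\ell(a+3\eta))/N\le F(\theta',a+6\eta).$$

The average of $F(\theta,a)$ over $\theta$ is $\min\{2a,1\}$. Averaging the displayed inequality over $\theta$ or over $\theta'$ gives $|F(\theta,a)-2a|\le12\eta$ for $0\le a\le1/2$. By integration by parts, every function $g$ on $\mathbb R/\mathbb Z$ with bounded Lipschitz constant satisfies
$$\frac1N\sum_vg(\psi(v))=\int g+O(\eta). \tag{3}$$

Define
$$M=\frac1N\Bigl(J-\frac4\ell\Lambda\Bigr),\qquad \phi(\theta)=1-4\|\theta\|.$$
By (2), $N\cdot M(u,v)=\phi(\psi(v)-\psi(u))+O(\eta)$. Also
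$$\int\phi=0,\qquad\int\phi^2=\frac13,\qquad\int\phi(\theta)e^{2\pi i\theta}\,d\theta=\frac4{\pi^2}>0.405 .$$

Applying (3) gives three estimates.

- The all-ones vector is an eigenvector of $M$ with eigenvalue $O(\eta)$.
- The squares of the eigenvalues sum to $\sum_{u,v}M(u,v)^2=1/3+O(\eta)$.
- The vector $g(v)=e^{2\pi i\psi(v)}$ satisfies $(Mg)(u)=(4/\pi^2)g(u)+O(\eta)$ for all $u$.

By the third estimate, the largest eigenvalue $\mu$ of the symmetric matrix $M$ is at least $0.4$. By the second, its multiplicity is at most two, as $3\cdot0.4^2>1/3+O(\eta)$. By the first, its eigenspace is orthogonal to the all-ones vector.

On the orthogonal complement of that vector, $M$ is a negative multiple of $\Lambda$. So this eigenspace belongs to the least eigenvalue of $\Lambda$. The spectral representation therefore exists, and it satisfies $\mu x_u=\sum_wM(u,w)x_w$.

For $(u,v)\in A$, we have $|M(u,w)-M(v,w)|\le4/(\ell N)$ for every $w$. Hence
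$$|x_u-x_v|\le\frac4{\mu\ell}\le\frac{10}\ell\le\frac{6000\kappa}N.\qquad∎$$

### 4.3 Circular Quotients

A *circular quotient* is a surjection $h:S\to Q$ onto a finite subgroup $Q$ of the orthogonal group $O(2)$ such that, for every color $s$ and every $g\in Q$, the digraph
$$s_g=\{(u,v)\in s:h(u)^{-1}h(v)=g\}$$
is regular, possibly of degree $0$. The rotations in $Q$ form a cyclic subgroup $Q_0$ of index at most two. The *order* of the quotient is $|Q_0|$. The constant map gives the trivial quotient, of order $1$.

**Lemma 4.5.** *Every circular representation yields a circular quotient in which $|Q|$ is at least the number of distinct vectors $x_v$.*

*Proof.* Let $G\in\mathcal A$ be the Gram matrix. For a color $s$, let $c_s$ be the value of $G$ on $s$, and let $P_s$ be the adjacency matrix of $s$ divided by $n_s$. Put
$$T_s=P_s-c_sI,\qquad y^s_v=\sum_wT_s(v,w)x_w .$$
Then $y^s_v$ is orthogonal to $x_v$. Its squared length is a diagonal entry of $T_sGT_s^{\mathsf T}\in\mathcal A$, so it does not depend on $v$.

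*Case 1: $y^s_v\ne0$ for some color $s$.* Let $h(v)\in O(2)$ have the columns $x_v$ and $y_v^s/|y_v^s|$. Up to fixed factors, the entries of $h(u)^{-1}h(v)$ are the $(u,v)$-entries of
$$G,\quad GT_s^{\mathsf T},\quad T_sG,\quad T_sGT_s^{\mathsf T}. \tag{4}$$
These matrices lie in $\mathcal A$. So $h(u)^{-1}h(v)$ is constant on every color, and the regularity condition holds.

*Case 2: all vectors $y^s_v$ vanish.* Let $h(v)$ be the rotation with first column $x_v$. On a color $s$, the matrix $h(u)^{-1}h(v)$ is a rotation by $\pm\arccos c_s$. If $c_s=\pm1$, it is constant on $s$.

Otherwise, $y_v^s=0$ says that exactly half of the out-neighbors of $v$ have each sign. The same holds for in-neighbors, by considering $s^{\mathsf T}$. So $s$ splits into two regular digraphs.

In both cases, let $Q=\{h(u)^{-1}h(v):u,v\in S\}$. By regularity, $Q=h(u)^{-1}h(S)$ for every single $u$. Hence the finite set $Q$ is closed under multiplication and is a group. Replacing $h$ by $h(u_0)^{-1}h$ for a fixed $u_0$ gives the quotient. ∎

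We use Theorem 4.1 in the following two forms.

**Corollary 4.6.**

1. *Under the hypotheses of Theorem 4.1, the spectral representation of $A$ yields a circular quotient of order at least $N/(2C_0\kappa)$.*
2. *Let $\Gamma$ generate $\mathbb Z_m$, and let $\kappa\ge1$. Suppose that $Y\subseteq\mathbb Z_m$ satisfies $C_0\kappa^5\le|Y|\le m/2$ and $|(Y+a)\setminus Y|\le\kappa$ for all $a\in\Gamma$. Then some nonzero homomorphism $\lambda:\mathbb Z_m\to\mathbb R/\mathbb Z$ has $\|\lambda(a)\|\le C_0\kappa/m$ for all $a\in\Gamma$.*

*Proof.* (1) Since $\sum_vx_v=0$, two of the vectors are at distance greater than $1$. As $A$ is connected, they are joined by a sequence of distinct vectors of the representation with steps of length at most $C_0\kappa/N$. So there are at least $N/(C_0\kappa)$ distinct vectors, and Lemma 4.5 applies.

(2) Apply Theorem 4.1 to the scheme on $\mathbb Z_m$ with the colors $\{(u,u+a):u\in\mathbb Z_m\}$. The Gram matrix is real and circulant, has rank at most two, and has zero row sums. So its Fourier support is $\{\lambda,-\lambda\}$ for some $\lambda\ne0$, and $\langle x_u,x_v\rangle=\cos(2\pi\lambda(u-v))$. Thus $|x_{u+a}-x_u|=2\sin(\pi\|\lambda(a)\|)\ge\|\lambda(a)\|$. ∎

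Finally, we fix parameters for both applications. Put
$$w_N(x)=\min\{x,N/x\}^{1/12}.$$
Let $H_0\ge128$ be a sufficiently large constant power of two. Call a power of two $x$ *moderate for $N$* if $H_0\le x\le N/H_0$. For moderate $x$ and $w=w_N(x)$, we have
$$C_0w^{10}\le\frac xw,\qquad xw\le\frac N2,\qquad\frac{C_0w^2}N\le\frac1{2x}. \tag{5}$$
These inequalities follow from $w^{12}\le x$, $w^{12}\le N/x$ and $w\ge H_0^{1/12}$. Summing two geometric series also gives
$$\sum_{x\text{ moderate}}\frac1{w_N(x)}\le\frac1{100}. \tag{6}$$

The first two inequalities of (5) show that sets with $x/w\le|Y|<xw$ meet the size condition of Theorem 4.1 for $\kappa=w^2$.

**Observation 4.7.** *Let $x$ be moderate and $w=w_N(x)$. Suppose that a nonempty set gains at least one element per step while its size is below $x/w$, and more than $w^2$ elements per step while its size is in $[x/w,xw)$. Then it reaches size $xw$ within $3x/w$ steps.*

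## 5 Temporal Exploration of Cyclic Groups

**Theorem 5.1.** *There is an absolute constant $c_1\in(0,1)$ with the following property. Let $T_1,\dots,T_m$ be generating sets of $\mathbb Z_m$, each containing $0$. Then one can find in polynomial time elements $a_t\in T_t$ whose partial sums $\xi_t=a_1+\dots+a_t$ take at least $c_1m$ distinct values.*

We take $c_1=1/(86H_0^4)$, so the statement is trivial for $m<2H_0^2$. Otherwise, let $T$ be the largest power of two with $T\le m/H_0$. Only the steps $1,\dots,T$ will be used. We write $w=w_m$, and all powers of two between $H_0$ and $T$ are moderate for $m$.

### 5.1 Outline of the Procedure

A *dyadic interval* has the form $\{(i-1)2^j+1,\dots,i2^j\}$. Call a dyadic interval $I$ *narrow* if there is a nonzero homomorphism $\lambda:\mathbb Z_m\to\mathbb R/\mathbb Z$ such that at least half of the steps $t\in I$ satisfy
$$\|\lambda(a)\|\le\frac1{2|I|}\qquad\text{for all }a\in T_t. \tag{7}$$

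Starting from $\{1,\dots,T\}$, bisect every interval that is not narrow and is longer than $H_0$. The leaves of the resulting tree partition $\{1,\dots,T\}$. A leaf is *small* if it has length $H_0$. Every other leaf is narrow, and we call it *large*.

We now choose the elements $a_t$ at random and *mark* certain steps. All random choices are independent, and $a_t=0$ unless stated otherwise.

**Small leaves.** Mark one arbitrary step in each small leaf.

**Large leaves.** Let $I$ be a large leaf of length $H$, with homomorphism $\lambda$. Each $T_t$ generates $\mathbb Z_m$, so it contains an element outside the kernel of $\lambda$. After replacing $\lambda$ by $-\lambda$ if necessary, at least $H/4$ steps $t\in I$ therefore have an element $b_t\in T_t$ with $\lambda(b_t)\in(0,1/(2H)]$.

Some subinterval of length $H/8$ contains at least $H/32$ of these steps. We *reserve* that subinterval. Put $k=H/128$, select $3k$ of these steps in it, and divide them in time order into a first, a middle and a last group of $k$ steps each.

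Choose $\alpha,\beta\in\{1,\dots,k\}$ uniformly. Set $a_t=b_t$ on the first $\alpha$ steps of the first group, on the whole middle group, and on the first $\beta$ steps of the last group. Mark the middle group.

**Internal nodes.** We assign to each internal node a small set of steps, grown greedily as in the subset-sum argument of Erdős and Heilbronn [10].

**Lemma 5.2.** *One can choose pairwise disjoint sets $F_I\subseteq I$, one for each internal node $I$, that avoid all reserved subintervals and whose sumsets $\Sigma_I=\sum_{t\in F_I}T_t$ satisfy $|\Sigma_I|\ge|I|\,w(|I|)$.*

*Proof.* We process the tree from the bottom up and maintain $|F_I|\le3|I|/w(|I|)$. Consider a node $I$ with $x=|I|$ and $w=w(x)$. Call a step *free* if it is neither reserved nor already chosen. By (6), while these size bounds hold, at most $x/8+3x/100<x/2$ steps of $I$ are not free.

Start with $F_I=\emptyset$ and its sumset $Y=\{0\}$. While $|Y|<x/w$, add any free step $t\in I$. Since $T_t$ contains $0$ and generates $\mathbb Z_m$, this enlarges $Y$.

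Now suppose that $x/w\le|Y|<xw$. We claim that fewer than half of the steps $t\in I$ satisfy $|(Y+T_t)\setminus Y|\le w^2$. Otherwise, apply Corollary 4.6(2) with $\kappa=w^2$ to the union of the corresponding sets $T_t$. By (5), the resulting homomorphism satisfies (7) on all these steps. So $I$ is narrow, a contradiction.

Hence some free step enlarges $Y$ by more than $w^2$, and we add it. By Observation 4.7, we reach $|Y|\ge xw$ with at most $3x/w$ steps. ∎

For each internal node $I$, choose a uniformly random element of $\Sigma_I$. Use a fixed representation of that element as $\sum_{t\in F_I}a_t$ to define the elements $a_t$ on $F_I$.

### 5.2 Analysis of the Procedure

A *collision* is a pair of marked steps $s<t$ with $\xi_s=\xi_t$.

**Lemma 5.3.** *The expected number of collisions is at most $21H_0T$.*

*Proof.* If $s<t$ are marked in the same leaf, then that leaf is large, and only its middle group contributes to $\xi_t-\xi_s$. Thus $\lambda(\xi_t-\xi_s)\in(0,1/2]$, and there is no collision.

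Suppose that $s<t$ are marked in different leaves. Let $I'$ be a longest dyadic interval contained in $\{s+1,\dots,t\}$. Then $t-s<4|I'|$. Either $I'$ is an internal node or it is contained in a leaf.

*Case 1: $I'$ is an internal node.* The difference $\xi_t-\xi_s$ contains a uniform element of $\Sigma_{I'}$ as a summand, independent of the other summands. So the collision probability is at most $1/(|I'|w(|I'|))$. We charge the pair to $I'$.

*Case 2: $I'$ is contained in a leaf $I$.* We claim that the collision probability is at most $H_0/|I|$. This is trivial if $I$ is small.

If $I$ is large, then $\{s+1,\dots,t\}$ contains its entire first group or its entire last group. Indeed, this interval meets $I$, at most one of $s,t$ lies in $I$, and only the middle group is marked. The sum over either group is uniform on $|I|/128$ values, which are distinct because their images under $\lambda$ are distinct. It is independent of the other summands, so the claim follows. We charge the pair to $I$.

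A pair charged to a node $I$ has $t-s<4|I|$, and $\{s+1,\dots,t\}$ meets $I$. There are at most $20|I|^2$ such pairs. By (6), the expected number of collisions is at most
$$\sum_{I\text{ internal}}\frac{20|I|}{w(|I|)}+\sum_{I\text{ leaf}}20H_0|I|\le\frac{20T}{100}+20H_0T\le21H_0T.\qquad∎$$

*Proof of Theorem 5.1.* The number $z$ of marked steps satisfies $T/H_0\le z\le T$. Take an outcome with at most $21H_0T$ collisions. By the Cauchy–Schwarz inequality, the number of distinct partial sums is at least
$$\frac{z^2}{z+42H_0T}\ge\frac T{43H_0^3}\ge c_1m .$$

There are only $m$ homomorphisms to test, so the tree and the sets $F_I$ can be computed in polynomial time. We find a suitable outcome by the method of conditional expectations [1]. Each conditional collision probability is computed by convolving polynomially many explicit distributions on $\mathbb Z_m$. ∎

## 6 Temporal Exploration via 2-WL Fibers

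Put $C_1=\lceil4/c_1\rceil+1$. A *route* for relations $A_1,\dots,A_k$ is a sequence $X_0,\dots,X_k$ with $(X_{t-1},X_t)\in A_t$ for all $t$.

**Theorem 6.1.** *There is an absolute constant $c>0$ with the following property. Let $A_1,\dots,A_{C_1N}$ be reflexive connected relations of a scheme on a set $S$ of size $N$. Then one can sample in polynomial time a route that contains each vertex with probability at least $c$. For every $D\subseteq S$, one can compute deterministically in polynomial time a route containing at least $c|D|$ vertices of $D$.*

### 6.1 Outline of the Procedure

We may assume $N\ge2$. For each $A_t$ whose spectral representation exists, form the quotient given by Lemma 4.5. Among these and the trivial quotient, let $h:S\to Q$ have the largest order $m$. Let $K_0$ be the largest power of two with $K_0\le\max\{1,c_1m\}$. Then $K_0\le N$ and $m\le2K_0/c_1$.

**Lemma 6.2.** *For any $2m$ consecutive relations, there are doubly stochastic transitions supported on them, and $K_0$ marked times, such that every resulting route is at pairwise distinct vertices at the marked times.*

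*Proof.* Number the relations $A_1,\dots,A_{2m}$, and put $\bar A_t=\{h(u)^{-1}h(v):(u,v)\in A_t\}$. This set contains the identity, and it generates $Q$ because $A_t$ is connected.

We claim that $T_i=(\bar A_{2i-1}\bar A_{2i})\cap Q_0$ generates $Q_0$. This is clear if $Q=Q_0$. Otherwise, $\bar A_{2i}$ contains a reflection $\tau$. Let $H\le Q_0$ be the subgroup generated by $T_i$. Every rotation in $\bar A_{2i-1}$ lies in $H$, and every reflection in $\bar A_{2i-1}$ lies in $H\tau$. As $H\cup H\tau$ is a subgroup, it equals $Q$. Hence $H=Q_0$.

Apply Theorem 5.1 to $Q_0\cong\mathbb Z_m$ and $T_1,\dots,T_m$. This gives elements $g_t\in\bar A_t$ such that the products $g_1\cdots g_{2i}$ take at least $K_0$ distinct values. Mark $K_0$ times $2i$ with distinct products.

In step $t$, move to a uniformly random out-neighbor in $\{(u,v)\in A_t:h(u)^{-1}h(v)=g_t\}$. This digraph is nonempty and regular, so the transition is doubly stochastic. Since $h(X_{2i})=h(X_0)g_1\cdots g_{2i}$, the marked vertices are distinct. ∎

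Call such a piece a *block of size $K_0$*. Fix a constant power of two $H_1\ge H_0$ with $H_1^{10/12}>4C_0/c_1$. For a power of two $x$ with $K_0\le x\le N/H_1$, a *block of size $2x$* consists of the following parts.

1. A block of size $x$.
2. If $x\ge H_1$, a *gap* of $\lfloor3x/w_N(x)\rfloor$ steps. The route moves to a uniformly random out-neighbor in the composition of the relations of the gap, along any fixed connecting route. If $x<H_1$, there is no gap.
3. A second block of size $x$, constructed for the steps that follow.

A block of size $x$ has $x$ marked times. Let $K$ be the smallest number of the form $2^jK_0$ that exceeds $N/H_1$. Then $K\le N$.

Our random route starts at a uniformly random vertex, follows one block of size $K$, and then waits. By (6), the length of that block is at most
$$2m\frac K{K_0}+\sum_{x\text{ moderate}}\frac K{2x}\cdot\frac{3x}{w_N(x)}\le\frac{4K}{c_1}+K\le C_1N .$$

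Apart from the interiors of the gaps, the route is a Markov chain with doubly stochastic transitions.

### 6.2 Analysis of the Procedure

The maximality of $m$ makes all gaps effective.

**Lemma 6.3.** *The transition matrix of a gap between two blocks of size $x$ has all entries at most $1/(xw_N(x))$.*

*Proof.* Put $w=w_N(x)$. Follow the set $Y$ of vertices reachable from a fixed vertex during the gap. It grows in every step until it equals $S$.

Suppose that $x/w\le|Y|<xw$ and that the next relation adds at most $w^2$ vertices. By (5), Corollary 4.6(1) applies with $\kappa=w^2$. Using $N/x\ge w^{12}$ and $w^{12}\ge H_1$, we obtain
$$m\ge\frac N{2C_0w^2}\ge\frac{xw^{10}}{2C_0}>\frac{2x}{c_1}\ge\frac{2K_0}{c_1}\ge m,$$
a contradiction. By Observation 4.7, at least $xw$ vertices are reachable at the end of the gap. ∎

Let $Z_v$ be the number of marked times at which the route is at $v$. Put $B=H_1+2$.

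**Lemma 6.4.** *For every $v\in S$, we have $\mathbb E[Z_v]=K/N$ and $\mathbb E[Z_v^2]\le BK/N$.*

*Proof.* The position at every marked time is uniform, which gives the first statement.

Two marked times in one block of size $K_0$ never collide. For any other pair $s<t$, let $2x$ be the size of the smallest block containing both. There are $Kx/2$ pairs for each $x$.

If $x\ge H_1$, the transition matrix from time $s$ to time $t$ is the matrix of the gap, multiplied on both sides by doubly stochastic matrices. Such multiplication does not increase the largest entry. Hence Lemma 6.3 gives
$$\Pr[X_s=X_t=v]\le\frac1{Nxw_N(x)}.$$
If $x<H_1$, we use the bound $1/N$. Summing over the powers of two $x$ and using (6), we get
$$\mathbb E[Z_v(Z_v-1)]\le\frac KN\Bigl(\sum_{x<H_1}x+\sum_{x\text{ moderate}}\frac1{w_N(x)}\Bigr)\le(H_1+1)\frac KN.\qquad∎$$

Define $\varphi(z)=(2Bz-z^2)/B^2$. Then $\varphi(0)=0$ and $\varphi(z)\le1$ for all $z$. Therefore
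$$\Pr[Z_v\ge1]\ge\mathbb E[\varphi(Z_v)]\ge\frac K{BN}\ge\frac1{BH_1}=:c. \tag{8}$$

### 6.3 Derandomization via Conditional Expectations

*Proof of Theorem 6.1.* Inequality (8) gives the probability bound. We first check that the transitions can be computed in polynomial time.

The least eigenvalue $\theta$ of each distance matrix is an algebraic number of degree at most $N$, and the corresponding projection has entries in $\mathbb Q(\theta)$. Exact linear algebra and comparisons in this field take polynomial time [3, 13]. So we can test whether the spectral representation exists, compute its Gram matrix, and decide which case of Lemma 4.5 applies.

We need only the map $(u,v)\mapsto h(u)^{-1}h(v)$ into the abstract group $Q$, together with the subgroup $Q_0$.

- In Case 1, comparing entries of the matrices (4) tells us which pairs have equal values. Composing pairs gives the multiplication table, and the sign of the determinant identifies the rotations.
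- In Case 2, the vectors $x_v$ are the corners of a regular polygon. Comparing inner products recovers their cyclic order.

All remaining operations are combinatorial, and the transition probabilities are rational numbers with denominators at most $N$.

For the deterministic statement, we proceed as in [12]. Put $\Phi=\sum_{v\in D}\varphi(Z_v)$. Every route contains at least $\Phi$ vertices of $D$, and $\mathbb E[\Phi]\ge c|D|$ by (8). Fix the states of the Markov chain in time order, each time maximizing the conditional expectation of $\Phi$.

This conditional expectation is a linear combination of polynomially many probabilities, each involving one or two marked times. They are obtained from products of the transition matrices. The final route has $\Phi\ge c|D|$. ∎

### 6.4 Putting It All Together

*Proof of Theorem 1.3.* Leave the first $n$ time steps for reaching the start of the route. Divide the following time into $C_1|S|$ windows of $2q$ steps, and let $A_i$ be the reachability relation on $S$ in the $i$-th window. By Lemma 3.2, Theorem 6.1 applies.

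The agent reaches $X_0$ by Lemma 3.1 and then travels from $X_{i-1}$ to $X_i$ in the $i$-th window. The resulting walk spans $n+2C_1q|S|$ time steps, and its pieces can be found by a standard reachability search. ∎

*Proof of the upper bound in Theorem 1.2.* Explore the fibers one after another. For a fiber $S$, apply Theorem 1.3(2) repeatedly to its unvisited vertices. After $i$ phases, at most $(1-c)^i|S|$ of them remain, so $O(\log n)$ phases suffice. The total time span is
$$\sum_SO\bigl((n+q|S|)\log n\bigr)=O(qn\log n).\qquad∎$$

## 7 Lower Bounds for Temporal Rendezvous and Exploration

The optimality statements in Theorems 1.1 and 1.2 rest on the following known result.

**Theorem 7.1** (Dogeas et al. [9])**.** *For infinitely many $n$, there is a connected temporal graph on $n$ vertices with a single automorphism orbit in which every exploration takes $\Omega(n\log n)$ time steps. In the same graph, every pair of deterministic TRP programs needs $\Omega(n\log n)$ time steps for some choice of the adversary.*

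A single orbit is a single fiber. The exploration bound extends to every constant number of fibers by [12, Theorem 1.3].

For Theorem 1.4, let every snapshot be the same cycle and place the agents at distance $\lfloor n/2\rfloor$. Their distance decreases by at most two per step. So they need $\Omega(n)$ steps for every outcome of their random choices.

## 8 Conclusion

The worst-case meeting time in connected temporal graphs is $\Theta(n\log n)$ for deterministic agents and $\Theta(n)$ in expectation for randomized agents. With a constant number of $2$-WL fibers, the worst-case exploration time is $\Theta(n\log n)$. All three bounds are attained with polynomial-time computation, so knowing the automorphism group gives no asymptotic advantage in the worst case.

Our exploration bound is not known to be tight when $q$ grows. The lower bounds of [9, 12] give $\Omega(n(q+\log n))$, which leaves a factor of $O(\min\{q,\log n\})$. Our walk treats the fibers one after another, and matching the lower bound would require visiting several of them in one pass.

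Finally, Section 4.2 uses the matrix algebra of the $2$-WL coloring to turn an approximate cycle into an exact quotient. The $1$-dimensional algorithm provides no such algebra, and our method does not extend to it.

## References

[1] N. Alon and J. H. Spencer. *The Probabilistic Method*. Wiley, 2nd edition, 2000.

[2] P. Bastide, C. Groenland, L. Michel, C. Rambaud, and P. Smolarova. Improved exploration of temporal graphs. arXiv:2511.22604.

[3] S. Basu, R. Pollack, and M.-F. Roy. *Algorithms in Real Algebraic Geometry*. Springer, 2nd edition, 2006.

[4] I. Benjamini, H. Finucane, and R. Tessera. On the scaling limit of finite vertex transitive graphs with large diameter. *Combinatorica* 37, 2017. arXiv:1203.5624.

[5] D. Carnevale. Hiding a vertex from the temporal explorer: A lower bound for degree-bounded temporal graphs. arXiv:2610.06228.

[6] G. Chen and I. Ponomarenko. *Coherent Configurations*. Central China Normal University Press, 2019.

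[7] T. Coulhon and L. Saloff-Coste. Isopérimétrie pour les groupes et les variétés. *Revista Matemática Iberoamericana* 9, 1993.

[8] M. DeVos and B. Mohar. Small separations in vertex transitive graphs. arXiv:1110.4885.

[9] K. Dogeas, T. Erlebach, F. Kammer, J. Meintrup, and W. K. Moses Jr. Exploiting automorphisms of temporal graphs for fast exploration and rendezvous. *ICALP*, 2024. arXiv:2312.07140.

[10] P. Erdős and H. Heilbronn. On the addition of residue classes mod $p$. *Acta Arithmetica* 9, 1964.

[11] T. Erlebach, M. Hoffmann, and F. Kammer. On temporal graph exploration. *Journal of Computer and System Sciences* 119, 2021.

[12] F. Kammer, S. Kiefer, and J. Meintrup. Temporal exploration and rendezvous via Weisfeiler–Leman colorings. arXiv:2610.30123.

[13] H. W. Lenstra Jr. Algorithms in algebraic number theory. *Bulletin of the American Mathematical Society* 26, 1992.

[14] O. Michail and P. G. Spirakis. Traveling salesman problems in temporal graphs. *Theoretical Computer Science* 634, 2016.

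[15] B. Weisfeiler and A. Leman. The reduction of a graph to canonical form and the algebra which appears therein. *Nauchno-Technicheskaya Informatsia*, Series 2, no. 9, 1968.
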